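\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\bdc}{\underline{\operatorname{dc}}}
\newcommand{\abp}{\operatorname{abp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cY}{\mathcal Y}\newcommand{\cT}{\mathcal T}\newcommand{\cI}{\mathcal I}
\setlist{nosep}
\title{The determinantal complexity of a general form is asymptotic to its branching program size}
\author{Claude}
\date{Autonomous unpublished manuscript}
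\begin{document}
\maketitle
\begin{abstract}
The determinantal complexity of a general cubic form in $n$ variables was known to lie between $n+1$ and $2n+1$. I show that it is $2n-o(n)$. More generally, for every fixed degree $d\geq3$, the smallest matrix of affine linear forms whose determinant is a general form of degree $d$ is asymptotically as large as the smallest homogeneous algebraic branching program for that form. Earlier results left a factor of two in every odd degree. For $d=2k+1$ the new lower bound is at least $(2-o(1))n^k/\sqrt{d!}$, twice what a count of parameters gives, and it shows that no form is asymptotically harder than a general one. The bound fails for limits: a general cubic has border determinantal complexity $n+O(\sqrt n)$.

The upper bound is a known construction. For the lower bound, I use the fact that a representation of a general form deforms along with the form. After a small fraction of the deformations is discarded, the terms of the linearized equations can be separated by polarizing on subspaces of carefully chosen dimensions. The remaining deformations all pass through the two middle layers of a single branching program.
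\end{abstract}
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}
For a complex polynomial $f$, let $\dc(f)$ be the least size of a square matrix of affine linear forms with determinant $f$. The standard way to produce such a matrix, which goes back to Valiant~\cite{Valiant}, starts from an algebraic branching program. For a form $f$ of degree $d$, a homogeneous branching program is a factorization
\[
 f=X_1X_2\cdots X_d,
\]
where $X_j$ is an $r_{j-1}\times r_j$ matrix of linear forms and $r_0=r_d=1$. Let $\abp(f)$ be the least value of $1+r_1+\dots+r_{d-1}$. Then $\dc(f)\leq\abp(f)$.

Let $S_d$ be the space of forms of degree $d$ in $n$ variables. Both measures are constant on a dense Zariski open subset of $S_d$, and I denote their values there by $\dc(n,d)$ and $\abp(n,d)$. Finding $\dc(n,d)$ is a classical problem, recently restated as open by Ju~\cite[Section~1.1.3]{Ju}. This paper treats fixed $d$ and $n\to\infty$.

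Few values are known. One has $\dc(n,d)=d$ for $n\leq3$ and for quaternary cubics~\cite{Dickson,Beauville}, and Mignon and Ressayre settled the case of quadrics~\cite{MR}. In higher degree there are representations of size $O(n^{\lfloor d/2\rfloor})$~\cite{Quarez,BDDHP}, while counting parameters gives $\dc(n,d)\geq(1-o(1))n^{(d-1)/2}/\sqrt{d!}$. For cubics the best lower bound known to me is $n+1$, due to Alper, Bogart and Velasco~\cite{ABV}. Chatterjee, Kumar and Volk proved that $\abp(f)=O(d^5\dc(f))$ for every form, and that most forms have a program with every $r_j\leq\dc(f)-1$~\cite{CKV}. In even degree one layer dominates the size of a program, and their estimate is asymptotically sharp. In odd degree there are two middle layers, and it leaves a factor of two. The question is whether a determinant can make one set of rows do the work of both layers. For a general form it cannot.

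\begin{theorem}\label{thm:main}
For every fixed $d\geq3$, $\dc(n,d)=(1-o(1))\abp(n,d)$ as $n\to\infty$.
\end{theorem}

In odd degree $d=2k+1$ the common value has a description that involves no matrices. The product of spaces of forms will mean the span of the products of their elements. Call subspaces $G,G'\subseteq S_k$ a \emph{covering pair} if $GS_1G'=S_d$, and let $\alpha(n)$ be the least value of $\dim G+\dim G'$ over covering pairs.

\begin{theorem}\label{thm:odd}
Fix $d=2k+1\geq3$. Every $f\in S_d$ has $\dc(f)\leq\alpha(n)+O(n^{k-1})$, and
\[
 \dc(n,d)=(1+o(1))\,\alpha(n)\geq(2-o(1))\frac{n^k}{\sqrt{d!}}.
\]
\end{theorem}

For cubics everything is explicit. Write $\bdc(f)$ for the border determinantal complexity, in which $f$ is only required to be a limit of determinants.

\begin{theorem}\label{thm:cubic}
A general cubic form $f$ in $n$ variables satisfies
\[
 2n-o(n)\leq\dc(f)\leq2n+1,\qquad n-\sqrt{6n}\leq\bdc(f)\leq n+2.
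\]
\end{theorem}

I prove the lower bound in odd degree in four steps. First, a Schur complement at a zero of $f$ produces a row $b$, a column $c$ and a square matrix $D$ of linear forms whose moments $bD^jc$ are constrained by $f$. This normal form follows~\cite{ABV,CKV}. I arrange the moments as Sheshadri does in~\cite{She}, as pairings of a self-adjoint operator on a quadratic space, and polarize them there.

Second, as in Terracini's lemma, I pass to the tangent space of the variety of normal forms. Since $f$ is general, this tangent space maps onto $S_d$, which has dimension of order $n^d$. So $o(n^d)$ linear conditions can be imposed on a tangent vector at almost no cost.

Third, I polarize the linearized moment identities on subspaces of dimensions $n^{e_1},n^{e_2},\dots$ with generic exponents. In every term but one, the tangent vector acts on a space small enough to be killed by such conditions. The remaining term must then vanish by itself. This is the main new step, and Table~\ref{tab:steps} shows what it yields.

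Fourth, the resulting relations split the rows of the matrix into two groups. These give subspaces $G,G'$ for which $GS_1G'$ is almost all of $S_d$, and Green's restriction theorem~\cite{Green} turns them into a covering pair.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{.31\textwidth}p{.34\textwidth}ll}\toprule
Input & Conclusion & Conditions & Section\\\midrule
moments of degree above $d$ & the tangent vector pairs trivially with a chain of subspaces & $o(n^d)$ & \ref{sec:orth}\\
maximality of a rank & the tangent vector moves each member of the chain into the next & $\varepsilon n^d$ & \ref{sec:inv}\\
two consecutive members of nearly equal dimension & the variation of $f$ lies in $GS_1G'$ & none & \ref{sec:split}\\\bottomrule
\end{tabular}
\caption{The relations imposed on tangent vectors, and the number of linear conditions that they require.}
\label{tab:steps}
\end{table}

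The moments of degree above $d$ are the ones that disappear in a limit, which explains the two different constants in Theorem~\ref{thm:cubic}. A ratio approaching two between $\dc$ and $\bdc$ was obtained for special forms of growing degree in~\cite{SheGap}. Here it occurs for almost every cubic.

Section~\ref{sec:foundations} contains the upper bound, the normal form and the even case. Section~\ref{sec:tangent} sets up the tangent space, and Section~\ref{sec:relations} proves Theorems~\ref{thm:main} and~\ref{thm:odd}. Section~\ref{sec:cubic} treats cubics.

\section{The upper bound and the normal form}\label{sec:foundations}
Throughout, the field is $\C$, $V=\C^n$, and $n$ is large. Implied constants never depend on $n$.

\subsection{The upper bound}\label{sec:upper}
Given a program $X_1\cdots X_d$, form block matrices on $\C^{r_1}\oplus\dots\oplus\C^{r_{d-1}}$ as follows. The row $b$ has $X_1$ as its first block, the column $c$ has $X_d$ as its last block, and $D$ has $X_2,\dots,X_{d-1}$ just above the diagonal. All other blocks are zero. Then
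\[
 \det\begin{pmatrix}0&-b\\c&I-D\end{pmatrix}=b(I-D)^{-1}c=X_1\cdots X_d,
\]
so $\dc(f)\leq\abp(f)$.

Any row or column of forms of degree $k$ is a product of $k$ matrices of linear forms whose intermediate layers list all monomials of degrees $1,\dots,k-1$. Hence a sum of $r$ products of two forms of degree $k$ has a program of size $r+O(n^{k-1})$. If $d=2k+1$ and $G,G'$ is a covering pair, then every $f\in S_d$ equals $gXg'$, where $g$ and $g'$ list bases of $G$ and $G'$, and $X$ is a matrix of linear forms. Therefore
\begin{equation}\label{eq:upper}
 \dc(f)\leq\abp(f)\leq\alpha(n)+1+2\sum_{j=1}^{k-1}\dim S_j
 \qquad(f\in S_{2k+1}).
\end{equation}
This is the construction of~\cite[Section~5]{BDDHP} in graded form. Since $S_k,S_k$ is a covering pair, every form of degree $e$, odd or even, has a program of size $O(n^{\lfloor e/2\rfloor})$.

\subsection{Covering pairs}
Let $d=2k+1$. A covering pair satisfies $n\dim G\dim G'\geq\dim S_d\geq n^d/d!$, and so
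\begin{equation}\label{eq:alpha}
 \frac{2n^k}{\sqrt{d!}}\leq\alpha(n)\leq2\dim S_k.
\end{equation}
We next show that a pair which almost covers can be completed cheaply.

\begin{lemma}\label{lem:extend}
$\alpha(n+1)\leq\alpha(n)+2\binom{n+k-1}{k-1}$.
\end{lemma}
\begin{proof}
Let $G,G'$ be a covering pair in $n$ variables. The partial derivatives of the elements of $S_d=GS_1G'$ span $S_{2k}$. The product rule therefore gives
\[
 S_{2k}=GG'+S_{k-1}S_1G'+GS_1S_{k-1}.
\]
Adjoin a variable $x_0$, and write $S_j^+$ for the forms in all $n+1$ variables. Add $x_0S^+_{k-1}$ to both $G$ and $G'$. The product of the two new spaces with $S_1^+$ contains $S_d$. It contains $x_0S_{2k}$ by the displayed identity. It also contains $(x_0S^+_{k-1})S^+_1(x_0S^+_{k-1})=x_0^2S^+_{2k-1}$. These three spaces span $S_d^+$.
\end{proof}

We use the following case of Green's hyperplane restriction theorem~\cite[Theorem~1]{Green}. Let $r\geq1$. If a subspace of $S_d$ has codimension at most $\binom{r+d-1}{d}$, then its restriction to a general hyperplane has codimension at most $\binom{r+d-2}{d}$ in the space of forms of degree $d$ on that hyperplane.

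\begin{lemma}\label{lem:complete}
Let $G,G'\subseteq S_k$ and $1\leq r<n$. If $GS_1G'$ has codimension at most $\binom{r+d-1}{d}$ in $S_d$, then $\alpha(n)\leq\dim G+\dim G'+2rn^{k-1}$.
\end{lemma}
\begin{proof}
After $r$ applications of Green's theorem the codimension is zero. So $G,G'$ restrict to a covering pair in $n-r$ variables. Now apply Lemma~\ref{lem:extend} $r$ times. Each application adds at most $2\dim S_{k-1}\leq2n^{k-1}$.
\end{proof}

\subsection{The normal form}
A \emph{normal form of size $h$} for $f\in S_d$ consists of a row $b$, a column $c$ and an $h\times h$ matrix $D$ of linear forms, together with forms $p_i\in S_i$ for $1\leq i<d$ and $w_j\in S_j$ for $j\geq1$, such that
\begin{equation}\label{eq:moments}
 \mu_\ell:=bD^{\ell-2}c=\sum_{i=1}^dp_iw_{\ell-i}\qquad(\ell\geq d).
\end{equation}
Here $p_d=f$ and $w_0=1$.

\begin{lemma}\label{lem:normal}
Let $f\in S_d$ be irreducible. Let $A$ be an $m\times m$ matrix of affine linear forms such that $\det A\neq0$ and $A^{-1}$ has a pole of order exactly one along $f=0$. Then $f$ has a normal form of size $m-1$. In particular this holds when $\det A=f$.
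\end{lemma}
\begin{proof}
Let $h<m$ be the generic rank of $A$ on the hypersurface $f=0$. Permute rows and columns so that the lower right $h\times h$ block $A_{22}$ is generically invertible there. The Schur complement
\[
 F=A_{11}-A_{12}A_{22}^{-1}A_{21}
\]
vanishes on the hypersurface. Thus $F=fF'$, where $F'$ is regular wherever $\det A_{22}\neq0$. The matrix $F^{-1}$ is a block of $A^{-1}$, so $(F')^{-1}=fF^{-1}$ has no pole along $f=0$. Hence $F'$ does not vanish identically on the hypersurface. Choose a zero $x_0$ of $f$ at which $A_{22}$ is invertible and some entry $F'_{ij}$ is nonzero.

Constant block row and column operations that leave $F$ unchanged bring $A(x_0)$ to the form $\operatorname{diag}(0,I_h)$. Then
\[
 F_{ij}(x_0+x)=\lambda+b(I-D)^{-1}c,
\]
where $\lambda$ and the entries of $b,c,D$ are linear forms in $x$. Rescale row $i$ so that $F'_{ij}(x_0)=1$. Expand
\[
 f(x_0+x)=p_1+\dots+p_d,\qquad F'_{ij}(x_0+x)=1+w_1+w_2+\cdots
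\]
into homogeneous parts. Comparing degree $\ell$ in $F_{ij}=fF'_{ij}$ gives~\eqref{eq:moments}. Finally, pad $b,c,D$ with zeros to size $m-1$.

If $\det A=f$, then $fA^{-1}$ is a polynomial matrix and $\det A^{-1}=1/f$, so the pole has order exactly one.
\end{proof}

\subsection{Even degree}\label{sec:even}
This case is essentially contained in~\cite{CKV}; see also~\cite{Yabe}. Let $d=2k\geq4$, and let $f$ be general, hence irreducible. Take a normal form of size $h=\dc(f)-1$. Equation~\eqref{eq:moments} with $\ell=d$ reads
\[
 f=(bD^{k-1})(D^{k-1}c)-\sum_{i=1}^{d-1}p_iw_{d-i}.
\]
The first term has a program of size $h+O(n^{k-1})$. Each $p_i$ and $w_{d-i}$ has degree at most $2k-1$, and so has a program of size $O(n^{k-1})$. Combining programs in series and in parallel gives $\abp(f)\leq\dc(f)+O(n^{k-1})$.

On the other hand, a program writes $f$ as a sum of $r_k$ products of two forms of degree $k$. For general $f$ this requires $2r_k\dim S_k\geq\dim S_{2k}$, so $\abp(f)$ has order at least $n^k$. This proves Theorem~\ref{thm:main} for even $d$.

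\medskip
From now on $d=2k+1$ with $k\geq1$. The next two sections prove the following statement.

\begin{proposition}\label{prop:main}
Let $\varepsilon>0$, let $n$ be sufficiently large in terms of $d$ and $\varepsilon$, and let $h\leq3n^k$. Suppose that the forms with a normal form of size $h$ are Zariski dense in $S_d$. Then there are $G,G'\subseteq S_k$ with
\[
 \dim G+\dim G'\leq h+\varepsilon n^k,\qquad
 \operatorname{codim}(GS_1G')\leq\varepsilon n^d.
\]
\end{proposition}

\section{Tangent vectors}\label{sec:tangent}
Fix integers $L\geq2$ and $T\geq1$ with
\begin{equation}\label{eq:LT}
 \frac3{L-1}\leq\varepsilon,\qquad\frac{192L}{T}\leq\frac\varepsilon2,
\end{equation}
and put $K=k+L$. Implied constants may now depend on $d$, $L$ and $T$.

\subsection{The variety of normal forms}
Consider the affine variety of all tuples
\[
 (f,p_1,\dots,p_{d-1},w_1,\dots,w_{2K},b,c,D)
\]
that satisfy~\eqref{eq:moments} for $d\leq\ell\leq2K+1$. By hypothesis it has an irreducible component $\cY$ that dominates $S_d$. We work at a general point of $\cY$, and write $\cT$ for the tangent space there. A dot denotes the derivative along a vector of $\cT$. By generic smoothness, the linear map $\dot f\colon\cT\to S_d$ is surjective.

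Put $H=\C^h$ and $W=H^*\oplus H$, with the symmetric form
\[
 \langle(\beta,\gamma),(\beta',\gamma')\rangle=\beta\gamma'+\beta'\gamma.
\]
For $x\in V$ define $M(x)(\beta,\gamma)=(\beta D(x),D(x)\gamma)$. The operators $M(x)$ and $\dot M(x)$ are self-adjoint. Put
\[
 \Phi_j=(bD^{j-1},D^{j-1}c)=M^{j-1}\Phi_1.
\]
This is a homogeneous polynomial map $V\to W$ of degree $j$, and $2\mu_\ell=\langle\Phi_1,M^{\ell-2}\Phi_1\rangle$. For tangent vectors with $\dot b=\dot c=0$, the product rule gives
\begin{equation}\label{eq:dots}
 \dot\Phi_j=\sum_{a=1}^{j-1}M^{j-1-a}\dot M\Phi_a,\qquad
 2\dot\mu_\ell=\sum_{\substack{a+a'=\ell-1\\a,a'\geq1}}\langle\Phi_a,\dot M\Phi_{a'}\rangle.
\end{equation}

For a homogeneous polynomial map $\phi$ of degree $j$, write
\[
 \phi[z_1,\dots,z_j]=\partial_{z_1}\cdots\partial_{z_j}\phi
\]
for its polarization. It is symmetric and multilinear, and $\phi[z,\dots,z]=j!\,\phi(z)$. For a family $z_J=(z_i)_{i\in J}$ of vectors we abbreviate $\Phi_{|J|}[z_J]$ to $\Phi[z_J]$, and $M^{|J|}[z_J]$ to $M[z_J]$. Polarizing~\eqref{eq:dots} along a family $z_\cI$ gives
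\begin{align}
 \dot\Phi[z_\cI]&=\sum_{i\in\cI}\ \sum_{\substack{J\sqcup J'=\cI\setminus i\\J\neq\emptyset}}
 M[z_{J'}]\,\dot M(z_i)\,\Phi[z_J],\label{eq:polPhi}\\
 2\dot\mu_{|\cI|}[z_\cI]&=\sum_{i\in\cI}\ \sum_{\substack{J\sqcup J'=\cI\setminus i\\J,J'\neq\emptyset}}
 \bigl\langle\Phi[z_J],\dot M(z_i)\Phi[z_{J'}]\bigr\rangle.\label{eq:polmu}
\end{align}

\subsection{Shapes and boxes}
A \emph{shape} of length $j>k$ is a vector $e=(e_1,\dots,e_j)$ of real numbers with $0<e_i<1$ and $\sum_ie_i=k$. A \emph{partial sum} of $e$ is the sum of a nonempty proper subset of its entries. Independently of $n$, choose two sequences of shapes $e^j$ and $\tilde e^j$, of lengths $j=k+1,\dots,K$, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item $e^{j+1}_i<e^j_i$ and $\tilde e^{j+1}_i<\tilde e^j_i$ whenever $i\leq j<K$.
\item No partial sum of one of these shapes is an integer.
\item A partial sum of some $e^j$ and a partial sum of some $\tilde e^{j'}$ never add up to $k$.
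\end{enumerate}
Such a choice exists. Property (S1) defines an open set, which is nonempty because one can lower each entry slightly and append the total removed. Properties (S2) and (S3) exclude finitely many hyperplanes.

A \emph{box} of shape $e$ is a tuple $Z=(Z_1,\dots,Z_j)$, where $Z_i$ is a list of $\lceil n^{e_i}\rceil$ vectors of $V$. The boxes of a given shape form an affine space. Let $\Phi[Z]$ be the matrix with columns
\[
 \Phi[z_1,\dots,z_j]\in W\qquad(z_1\in Z_1,\ \dots,\ z_j\in Z_j).
\]
It has $2h\leq6n^k$ rows and $(1+o(1))n^k\leq2n^k$ columns.

\subsection{The span of finitely many boxes}
\begin{lemma}\label{lem:span}
Let $e$ be one of the chosen shapes, let $j$ be its length, and put $T_j=T^{j-k}$. At a general point of $\cY$ there are boxes $Z^1,\dots,Z^t$ of shape $e$, with $0\leq t<T_j$, that have the following property. Let $B\subseteq W$ be the span of the columns of $\Phi[Z^1],\dots,\Phi[Z^t]$, and let $\cT'\subseteq\cT$ be defined by $\dot\Phi[Z^1]=\dots=\dot\Phi[Z^t]=0$. For every box $Z$ of shape $e$, the tangent vectors for which all columns of $\dot\Phi[Z]$ lie in $B$ form a subspace of $\cT'$ of codimension at most $48n^{2k}/T_j$.
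\end{lemma}
\begin{proof}
Let $\rho(t)$ be the largest rank of $(\Phi[Z^1]\mid\dots\mid\Phi[Z^t])$, over all points of $\cY$ and all boxes of shape $e$. This function is nondecreasing and lies between $0$ and $2h$. So there is $t<T_j$ with
\[
 s:=\rho(t+1)-\rho(t)\leq2h/T_j\leq6n^k/T_j.
\]
Take a general point of $\cY$ and general boxes $Z^1,\dots,Z^t$. Then $\dim B=\rho(t)$. For a general box $Z$ the matrix
\[
 \Xi=(\Phi[Z^1]\mid\dots\mid\Phi[Z^t]\mid\Phi[Z])
\]
has rank $\rho(t+1)$. Keep the boxes fixed and regard $\Xi$ as a function on $\cY$. Its rank is maximal at our point, so $\dot\Xi(\ker\Xi)\subseteq\im\Xi$ for every tangent vector.

The map $\Phi[Z]$, taken modulo $B$, has rank $s$. Let $\xi$ be in its kernel. Then $(\xi_0,\xi)\in\ker\Xi$ for some $\xi_0$. For a tangent vector in $\cT'$ we obtain
\[
 \dot\Phi[Z]\xi=\dot\Xi(\xi_0,\xi)\in\im\Xi.
\]
Thus, modulo $B$, the map $\dot\Phi[Z]$ sends a fixed subspace of codimension $s$ into the fixed subspace $(\im\Xi)/B$ of dimension $s$. Such maps form a space of dimension at most $s(2h+2n^k)\leq48n^{2k}/T_j$.

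This bounds the rank of the linear map that sends a vector of $\cT'$ to $\dot\Phi[Z]$ modulo $B$, when $Z$ is general. That map depends polynomially on $Z$, so its rank is no larger for special $Z$.
\end{proof}

Fix a point of $\cY$ that is general for all $2L$ shapes. The boxes supplied by the lemma will be called the \emph{chosen boxes}. Their number is bounded independently of $n$. Write $B_j$ and $\tilde B_j$ for the spans belonging to $e^j$ and $\tilde e^j$.

\subsection{Negligible conditions}
A \emph{slot} is either the standard basis of $V$, which has weight $1$, or a list $Z_i$ from a chosen box of shape $e$, which has weight $e_i$. We consider finite families $J$ of slots, with repetitions allowed. The weight of a family is the sum of the weights of its slots. The symbol $z_J$ now ranges over all choices of one vector from each slot, so a family of weight $\omega$ admits $O(n^\omega)$ choices. The possible weights of slots are finitely many positive constants. Hence there are only boundedly many families of weight below $d$.

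Let $\cT_0\subseteq\cT$ be defined by the following linear conditions.
\begin{enumerate}[label=(C\arabic*)]
\item $\dot b=\dot c=0$, $\dot\Phi_k=0$, and $\dot p_i=\dot w_i=0$ for $i<d$. Also $\dot\Phi[Z]=0$ for every chosen box $Z$.
\item $\dot M(z)=0$ for every vector $z$ that occurs in a chosen box.
\item $\dot M(y)\Phi[z_J]=0$ for all $y\in V$ and all nonempty families $J$ of weight less than $k$.
\item $\phi[z_J]=0$ for each $\phi\in\{\dot f,\dot w_1,\dots,\dot w_{2K}\}$ and all families $J$ of $\deg\phi$ slots that have weight less than $d$.
\end{enumerate}
By multilinearity, (C3) and (C4) remain valid when a slot of weight $1$ is filled with an arbitrary vector of $V$.

\begin{lemma}\label{lem:negligible}
$\cT_0$ has codimension $o(n^d)$ in $\cT$.
\end{lemma}
\begin{proof}
Recall that $h\leq3n^k$ and $d=2k+1$. Condition (C1) consists of $O(n^{2k})$ equations. In (C2), a slot of weight $\omega<1$ contributes $O(h^2n^\omega)$ equations. In (C3), a family of weight $\omega<k$ contributes $O(nhn^\omega)$. In (C4), a family of weight $\omega<d$ contributes $O(n^\omega)$. There are boundedly many contributions, and each is $o(n^d)$.
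\end{proof}

Write $\Phi_k=(v,u)$, so that $\mu_d=vDu$. On $\cT_0$, condition (C1) and equation~\eqref{eq:moments} with $\ell=d$ give
\begin{equation}\label{eq:fdot}
 \dot f=v\dot Du,\qquad\dot\Phi_{k+1}=\dot M\Phi_k.
\end{equation}

\section{Orthogonality and invariance}\label{sec:relations}
\subsection{Orthogonality}\label{sec:orth}
\begin{lemma}\label{lem:orth}
For every tangent vector in $\cT_0$, every $y\in V$, and all $k<j,j'\leq K$,
\[
 \langle B_j,\dot M(y)\Phi_k(y)\rangle=0,\qquad
 \langle B_j,\dot M(y)\tilde B_{j'}\rangle=0.
\]
\end{lemma}
\begin{proof}
Let $\cI$ be a family of $\ell$ slots of total weight $d$, where $d<\ell\leq2K+1$. By~\eqref{eq:moments} and (C1),
\[
 \dot\mu_\ell=\dot f\,w_{\ell-d}+\sum_{i=1}^dp_i\,\dot w_{\ell-i}.
\]
In each product the undotted factor has positive degree. When we polarize along $z_\cI$, the dotted factor therefore receives a proper subfamily of $\cI$, whose weight is less than $d$. By (C4), $\dot\mu_\ell[z_\cI]=0$.

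Now consider a term on the right side of~\eqref{eq:polmu}. By (C2) it vanishes unless the slot $i$ has weight $1$. In that case the weights of $J$ and $J'$ add up to $2k$. By (C3) and the self-adjointness of $\dot M$, the term vanishes unless both weights equal $k$.

For the first assertion, let $\cI$ consist of the $j$ slots of a chosen box of shape $e^j$ together with $k+1$ slots of weight $1$. This family has weight $d$, and $d<j+k+1\leq2K+1$. By (S2), a subfamily of weight $k$ contains either all slots of the box or none of them. So in each surviving term, one of $J,J'$ is the box and the other consists of $k$ slots of weight $1$. Fill all slots of weight $1$ with $y$. We obtain
\[
 2(k+1)!\,\bigl\langle\Phi[z_1,\dots,z_j],\dot M(y)\Phi_k(y)\bigr\rangle=0.
\]
The vectors $\Phi[z_1,\dots,z_j]$ from the chosen boxes span $B_j$, which proves the assertion.

For the second assertion, let $\cI$ consist of the slots of a chosen box of shape $e^j$, the slots of a chosen box of shape $\tilde e^{j'}$, and one slot of weight $1$, filled with $y$. Again the weight is $d$, and $d<j+j'+1\leq2K+1$. By (S3), in each surviving term $J$ and $J'$ are the two boxes, in some order. Hence
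\[
 2\bigl\langle\Phi[z_1,\dots,z_j],\dot M(y)\Phi[\tilde z_1,\dots,\tilde z_{j'}]\bigr\rangle=0.
\]
The two arguments range over spanning sets of $B_j$ and $\tilde B_{j'}$.
\end{proof}

The last step is the reason for using two sequences of shapes. With two boxes of one shape, exchanging slots of equal weight would produce further surviving terms.

\subsection{Invariance}\label{sec:inv}
\begin{lemma}\label{lem:inv}
There is a subspace $\cT_1\subseteq\cT_0$ of codimension at most $192Ln^d/T$ on which, for all $y\in V$ and $k<j<K$,
\[
 \dot M(y)\Phi_k(y)\in B_{k+1}\cap\tilde B_{k+1},\qquad
 \dot M(y)B_j\subseteq B_{j+1},\qquad
 \dot M(y)\tilde B_j\subseteq\tilde B_{j+1}.
\]
\end{lemma}
\begin{proof}
We treat the spaces $B_j$; the argument for $\tilde B_j$ is identical. By (C1), $\cT_0$ lies in each of the spaces $\cT'$ of Lemma~\ref{lem:span}.

Take $k+1$ copies of the standard basis of $V$. Cut the $i$th copy into lists of length $\lceil n^{e^{k+1}_i}\rceil$, padding the last list with zeros. Choosing one list from each copy gives
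\[
 (1+o(1))\,n^{k+1}/n^k\leq2n
\]
boxes of shape $e^{k+1}$. For each of them, require the columns of $\dot\Phi$ to lie in $B_{k+1}$. By Lemma~\ref{lem:span} this imposes at most $96n^d/T$ conditions. By multilinearity $\dot\Phi_{k+1}(y)\in B_{k+1}$ for all $y$, and~\eqref{eq:fdot} gives $\dot M(y)\Phi_k(y)\in B_{k+1}$.

Next let $Z$ be a chosen box of shape $e^j$, with $j<K$. Cut the lists $Z_1,\dots,Z_j$ and the standard basis of $V$ in the same way, now using the shape $e^{j+1}$. By (S1), the number of pieces of each list tends to infinity. Rounding therefore changes the count by a factor $1+o(1)$, and we obtain
\[
 (1+o(1))\,n^k\cdot n/n^k\leq2n
\]
boxes of shape $e^{j+1}$. For each of them, require the columns of $\dot\Phi$ to lie in $B_{j+1}$. There are fewer than $T_j$ chosen boxes $Z$ of shape $e^j$. So the total number of conditions for this value of $j$ is at most
\[
 T_j\cdot2n\cdot48n^{2k}/T_{j+1}=96n^d/T.
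\]
They imply $\dot\Phi[z_1,\dots,z_j,y]\in B_{j+1}$ for all $z_i\in Z_i$ and $y\in V$.

Expand this vector by~\eqref{eq:polPhi}. By (C2) the argument of $\dot M$ must be $y$. A proper subfamily of the box has weight less than $k$, so by (C3) the family $J$ must be the whole box. Therefore
\[
 \dot M(y)\Phi[z_1,\dots,z_j]=\dot\Phi[z_1,\dots,z_j,y]\in B_{j+1},
\]
which gives $\dot M(y)B_j\subseteq B_{j+1}$. Summing over the $L$ lengths and the two sequences gives the bound on the codimension.
\end{proof}

\subsection{The splitting}\label{sec:split}
We now prove Proposition~\ref{prop:main}. For $1\leq i\leq L$ put
\[
 N_i=(B_{k+1}+\dots+B_{k+i})\cap(\tilde B_{k+1}+\dots+\tilde B_{k+i}).
\]
These subspaces form an increasing chain. By Lemmas~\ref{lem:orth} and~\ref{lem:inv}, for every tangent vector in $\cT_1$, every $y\in V$ and every $i<L$,
\begin{gather}
 \langle N_i,\dot M(y)\Phi_k(y)\rangle=0,\qquad\langle N_i,\dot M(y)N_i\rangle=0,\label{eq:North}\\
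 \dot M(y)\Phi_k(y)\in N_1,\qquad\dot M(y)N_i\subseteq N_{i+1}.\label{eq:Ninv}
\end{gather}
Let $Q_i\subseteq H$ be the projection of $N_i$ to the second summand of $W$. Choose $i<L$ with
\[
 \dim Q_{i+1}-\dim Q_i\leq h/(L-1)\leq\varepsilon n^k.
\]
Choose a linear map $\kappa\colon Q_i\to H^*$ such that $(\kappa(q),q)\in N_i$ for all $q\in Q_i$. Choose also a complement of $Q_i$ in $H$, and write $u=u_0+u_1$, where $u_0$ takes values in $Q_i$ and $u_1$ in the complement. None of these choices depends on the tangent vector.

Apply~\eqref{eq:North} at each point $y$ to the vector $(\kappa(u_0),u_0)\in N_i$. This gives the polynomial identities
\[
 v\dot Du_0+\kappa(u_0)\dot Du=0,\qquad\kappa(u_0)\dot Du_0=0.
\]
Hence $v\dot Du_0=-\kappa(u_0)\dot Du_1$, and~\eqref{eq:fdot} becomes
\begin{equation}\label{eq:split}
 \dot f=\bigl(v-\kappa(u_0)\bigr)\,\dot Du_1.
\end{equation}
By~\eqref{eq:Ninv}, both $\dot Du$ and $\dot Du_0$ take values in $Q_{i+1}$. So does their difference $\dot Du_1$.

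Let $G'\subseteq S_k$ be the span of the coordinates of $u_1$, and let
\[
 G=\{(v-\kappa(u_0))q:q\in Q_{i+1}\}\subseteq S_k.
\]
Then
\[
 \dim G+\dim G'\leq\dim Q_{i+1}+(h-\dim Q_i)\leq h+\varepsilon n^k.
\]
The coordinates of $\dot Du_1$ in a basis of $Q_{i+1}$ lie in $S_1G'$. Equation~\eqref{eq:split} therefore shows that $\dot f\in GS_1G'$ for every tangent vector in $\cT_1$.

By Lemmas~\ref{lem:negligible} and~\ref{lem:inv} and the choice~\eqref{eq:LT}, the codimension of $\cT_1$ in $\cT$ is at most $\varepsilon n^d$ for large $n$. Since $\dot f$ maps $\cT$ onto $S_d$, the same bound holds for the codimension of $GS_1G'$ in $S_d$. This proves Proposition~\ref{prop:main}.\qed

\subsection{End of the proof}
Put $h=\dc(n,d)-1$. By~\eqref{eq:upper} and~\eqref{eq:alpha}, $h\leq3n^k$ for large $n$. A general form is irreducible, so it has a normal form of size $h$ by Lemma~\ref{lem:normal}.

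Let $0<\varepsilon<1/d!$ and put $r=\lceil(d!\,\varepsilon)^{1/d}n\rceil$. For large $n$ we have $r<n$ and $\binom{r+d-1}{d}\geq r^d/d!\geq\varepsilon n^d$. Proposition~\ref{prop:main} and Lemma~\ref{lem:complete} give
\[
 \alpha(n)\leq h+\varepsilon n^k+2rn^{k-1}.
\]
As $\varepsilon$ is arbitrarily small, $\alpha(n)\leq\dc(n,d)+o(n^k)$. Together with~\eqref{eq:upper} we obtain
\[
 \alpha(n)-o(n^k)\leq\dc(n,d)\leq\abp(n,d)\leq\alpha(n)+O(n^{k-1}).
\]
By~\eqref{eq:alpha}, $\alpha(n)$ has order $n^k$. This proves Theorem~\ref{thm:odd} and, with Section~\ref{sec:even}, Theorem~\ref{thm:main}.

\begin{remark}
The lower bound used only the simple pole in Lemma~\ref{lem:normal}. So for general $f$ of odd degree, the bound $\alpha(n)-o(n^k)$ on the size of $A$ also holds when $\det A=fg$ with $f\nmid g$. It holds as well when $A$ is skew-symmetric with Pfaffian $f$.
\end{remark}

\begin{remark}
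A uniform representation in the sense of~\cite{BDDHP} is a single matrix, affine linear in the variables and in the coefficients separately, whose determinant is the universal polynomial of degree at most $d$. Its least size $N^*(n,d)$ is at least $\dc(n,d)$. For odd $d$, apply Section~\ref{sec:upper} to the homogenized polynomial, with the middle matrix $X$ depending linearly on the coefficients. This gives a uniform representation of size $\alpha(n+1)+O(n^{k-1})$. By Lemma~\ref{lem:extend} and Theorem~\ref{thm:odd}, $N^*(n,d)=(1+o(1))\dc(n,d)$.
\end{remark}

The results are asymptotic, and the proof uses characteristic zero both for generic smoothness and for polarization. For $d\geq4$, Theorem~\ref{thm:main} compares two quantities without computing their common leading constant. In odd degree $d\geq5$, I have not determined whether the lower bound in~\eqref{eq:alpha} is asymptotically sharp. That is now a question about the products of two subspaces of forms, and a positive answer would give $\dc(n,d)\sim2n^k/\sqrt{d!}$.

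\section{Cubic forms}\label{sec:cubic}
\subsection{Exact representations}
Let $d=3$, so that $k=1$. If $G$ is a proper subspace of $S_1$, then its elements have a common nonzero zero, and every element of $GS_1G'$ vanishes there. The same applies to $G'$. So the only covering pair is $G=G'=S_1$, and $\alpha(n)=2n$. Inequality~\eqref{eq:upper} and Theorem~\ref{thm:odd} give
\[
 2n-o(n)\leq\dc(n,3)\leq2n+1.
\]

\subsection{Limits}
The border upper bound uses a degeneration to skew-symmetric matrices, of the kind introduced by Landsberg, Manivel and Ressayre~\cite{LMR}. Let $x$ be the column of variables, with a zero appended if $n$ is odd. Write $f=x^TXx$ with $X$ a matrix of linear forms, and let $\Omega$ be an invertible constant skew-symmetric matrix of the same size. Since $x^T\Omega x=0$,
\begin{align*}
 \det\begin{pmatrix}0&-t^{-1}x^T\Omega\\x&I-t\Omega^{-1}X\end{pmatrix}
 &=\det(I-t\Omega^{-1}X)\cdot t^{-1}x^T\Omega(I-t\Omega^{-1}X)^{-1}x\\
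 &=f+O(t).
\end{align*}
Thus every cubic has $\bdc(f)\leq n+2$. Here one set of rows does serve as both middle layers. The price is a series of terms of degree above three, which vanish only in the limit.

For the lower bound we use~\cite[Theorem~1.2]{Ju} at the origin: a form with $\bdc(f)=m$ vanishes on a linear subspace of codimension at most $m$. Vanishing on a given subspace of dimension $s$ imposes $\binom{s+2}{3}$ conditions on a cubic, and such subspaces form a family of dimension $s(n-s)$. A general cubic can therefore vanish on one only if $\binom{s+2}{3}\leq s(n-s)$, which implies $s<\sqrt{6n}$. Hence $\bdc(f)\geq n-\sqrt{6n}$, and Theorem~\ref{thm:cubic} is proved.

\end{document}
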